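\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathscr X}
\newcommand{\G}{\vec{\mathscr G}}
\newcommand{\vw}{\vec w}
\newcommand{\vy}{\vec y}
\newcommand{\vz}{\vec z}
\newcommand{\vf}{\vec\varphi}
\newcommand{\vp}{\vec\psi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Short proofs of stability and instability of solitary waves\\ for the generalized higher-order Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the stability and instability theorems of Esfahani and Levandosky for ground states of sixth-order Boussinesq equations. Stability is read off from one sharp Sobolev inequality, and instability from the maximum of a function of two real variables.
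\end{abstract}

\section{Introduction}

The subject of this paper is the sixth-order Boussinesq equation
\begin{equation}\label{B6}
u_{tt}=u_{xx}+\beta u_{xxxx}+u_{xxxxxx}-(f(u))_{xx},
\end{equation}
where $\beta<2$ and $f(\lambda u)=\lambda^pf(u)$ for all $\lambda>0$ and some $p\ge2$. In particular $f'$ is locally Lipschitz. We put $F(u)=\int_0^uf$ and assume that $F$ is positive somewhere, since otherwise there are no ground states. For the fourth-order ``good'' Boussinesq equation, stability of solitary waves goes back to Bona and Sachs \cite{BS} and instability to Liu \cite{Liu}.

We work with \eqref{B6} in the first-order form
\begin{equation}\label{system}
u_t=v_x,\qquad v_t=(u+\beta u_{xx}+u_{xxxx}-f(u))_x,
\end{equation}
whose energy and momentum are
\[
E(u,v)=\int_\R\tfrac12(u_{xx}^2-\beta u_x^2+u^2+v^2)-F(u)\dd x,\qquad Q(u,v)=\int_\R uv\dd x.
\]
The profiles $\vf=(\varphi,-c\varphi)$ of solitary waves of speed $c$ are the nonzero critical points of the action $L_c=E+cQ$. Let $d(c)$ be the action of a ground state. Esfahani and Levandosky \cite{EL} proved two main theorems. The set of ground states is stable if $d''(c)>0$. The orbit of a ground state $\vf$ is unstable if $L_c''(\vf)$ has a negative direction tangent to the level set of $Q$. Our purpose is to give simpler proofs of both.

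The stability proof in \cite{EL} inverts $d$ in order to attach a speed to each function near the ground states. It relies on \cite{Lev} for concentration-compactness and for the continuity, monotonicity and differentiability of $d$. The shortest alternative we know is the potential well method of Shatah \cite{Sh}, in the form given by Colin and Ohta \cite{CO}; see also \cite{Ha}. There the waves are characterized on the Nehari manifold, the sign of the Nehari functional defines invariant sets at nearby speeds, and these sets are converted into bounds along the flow. We keep Shatah's idea of comparing with two nearby speeds, but use it to write down a basis of invariant neighborhoods of the ground states. Every property of these neighborhoods comes from the single inequality \eqref{sobolev}. The Nehari manifold, the inverse of $d$, ground states at other speeds and even the solitary wave equation are not needed. Compactness is proved in a few lines by the missing mass argument of Lieb and Brezis \cite{Lieb,BL}.

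The instability proof in \cite{EL} follows \cite{GSS,BSS,GR}. It uses a modulation map, a corrected vector field and its flow, a sign preserved by the evolution, and a Liapunov functional whose growth is bounded by oscillatory integral estimates. Ohta \cite{Oh} removed the auxiliary flow for Schr\"odinger equations, under a coercivity hypothesis. Growth estimates can be avoided by approximating the unstable direction with a derivative, as in Lin \cite{Lin} and Varholm, Wahl\'en and Walsh \cite{VWW}, and we borrow this device. These arguments still need the modulation map, the corrected field and the preserved sign. We replace all three by one step: we maximize the correlation of the solution with a fixed test function over space and time. We have not seen this step used for orbital instability before.

The plan is as follows. Section \ref{S:existence} contains the basic inequality and the compactness theorem. In Section \ref{S:stability} we prove the stability result, Theorem \ref{T:stability}. In Section \ref{S:instability} we prove the instability result, Theorem \ref{T:instability}, and apply it when $d''(c)<0$. No result from the papers above is assumed.

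\section*{Notations}

We write $\vw=(u,v)$ for elements of $\X=H^2(\R)\times L^2(\R)$, and $\pair\cdot\cdot$ for the duality extending the $L^2$ inner product. Set $\tau_r\vw=\vw(\cdot+r)$ and $J(u,v)=(v,u)$, so that $Q'(\vw)=J\vw$. The orbit of $\vf$ is $\mathcal O_{\vf}=\{\tau_r\vf:r\in\R\}$.

Let $c_*=\sqrt{1-\beta_+^2/4}$, where $\beta_+=\max\{\beta,0\}$. Throughout, $c$ is a fixed speed with $|c|<c_*$. This is the range $c^2<1$, $\beta<2\sqrt{1-c^2}$ of \cite{EL}. The letter $s$ denotes a variable speed in the same range.

\section{Existence of Solitary Waves}\label{S:existence}

Define
\[
I_s(u)=\int_\R u_{xx}^2-\beta u_x^2+(1-s^2)u^2\dd x,\qquad K(\vw)=K(u)=(p+1)\int_\R F(u)\dd x,
\]
and $\|\vw\|_s^2=I_s(u)+\|v+su\|_{L^2}^2$. Then
\begin{equation}\label{action}
L_s(\vw)=\frac12\|\vw\|_s^2-\frac{K(\vw)}{p+1},\qquad \|\vw\|_s^2=\|\vw\|_c^2+2(s-c)Q(\vw).
\end{equation}
The symbol $\xi^4-\beta\xi^2+1-s^2$ is positive, hence comparable to $1+\xi^4$. So $\|\cdot\|_s$ is a translation invariant Hilbert norm, equivalent to the usual norm of $\X$. We measure distances with $\|\cdot\|=\|\cdot\|_c$. Since $H^2\subset L^\infty$, the functionals $K$, $E$ and $Q$ are $C^2$ on $\X$ and Lipschitz on bounded sets, and
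\begin{equation}\label{Kbound}
|K(u)|\le C\|u\|_{L^\infty}^{p-1}\|u\|_{L^2}^2.
\end{equation}
It follows that the numbers
\[
m(s)=\inf_{K(u)>0}\frac{I_s(u)}{K(u)^{2/(p+1)}},\qquad k(s)=m(s)^{\frac{p+1}{p-1}},\qquad d(s)=\frac{p-1}{2(p+1)}\,k(s)
\]
are positive and finite. The definition of $m$ can be restated as the sharp inequality
\begin{equation}\label{sobolev}
\frac{K(\vw)}{k(s)}\le\left(\frac{\|\vw\|_s^2}{k(s)}\right)^{\frac{p+1}2}\qquad\text{for all }\vw\in\X.
\end{equation}
In particular, by \eqref{action},
\begin{equation}\label{barrier}
K(\vw)=k(s)\quad\Longrightarrow\quad L_s(\vw)\ge d(s).
\end{equation}

The set of \emph{ground states} of speed $c$ is
\[
\G=\{(\varphi,-c\varphi):I_c(\varphi)=K(\varphi)=k(c)\}=\{\vw\in\X:\|\vw\|^2=K(\vw)=k(c)\}.
\]
The two descriptions agree because $K(u)=k(c)$ forces $I_c(u)\ge k(c)$. The set $\G$ is bounded and translation invariant, and $L_c=d(c)$ on it. Thus $\G$ and $d$ are the objects studied in \cite{EL}.

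\begin{theorem}\label{T:compact}
Suppose $K(\vw_n)\to k(c)$ and $\limsup L_c(\vw_n)\le d(c)$. Then a subsequence of suitable translates of the $\vw_n$ converges in $\X$ to an element of $\G$.
\end{theorem}

Such sequences exist by the definition of $m(c)$, so $\G$ is not empty.

\begin{proof}
Write $k=k(c)$. By \eqref{action} and \eqref{sobolev}, $\|\vw_n\|^2\to k$. By \eqref{Kbound}, $\|u_n\|_{L^\infty}$ stays away from zero. Translate so that $|u_n|$ is largest at $x=0$, and pass to a subsequence converging weakly to some $\vw=(u,v)$. Point evaluations are continuous on $H^2$, so $u_n\to u$ pointwise and $u(0)\ne0$. Hence
\[
\theta=\|\vw\|^2/k\in(0,1],\qquad \|\vw_n-\vw\|^2/k\to1-\theta.
\]
For bounded $a$ and $b$ we have $|F(a+b)-F(a)-F(b)|=|\int_0^a\int_0^bf'(\xi+\eta)\dd\xi\dd\eta|\le C|a||b|$. Therefore
\[
|K(\vw_n)-K(\vw)-K(\vw_n-\vw)|\le C\int_\R|u|\,|u_n-u|\dd x\to0,
\]
because $|u_n-u|$ is bounded in $L^2$ and tends to zero pointwise, hence weakly. Applying \eqref{sobolev} to $\vw$ and to $\vw_n-\vw$ gives
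\[
1\le\theta^{\frac{p+1}2}+(1-\theta)^{\frac{p+1}2}.
\]
Since $p>1$, this forces $\theta=1$. So $\vw_n\to\vw$ in $\X$, and $\vw\in\G$.
\end{proof}

The next lemma shows that ground states are solitary waves. It is used only in Section \ref{S:instability}.

\begin{lemma}\label{L:critical}
Let $\vf\in\G$. Then $L_c'(\vf)=0$, and $\pair{L_c''(\vf)\vy}{\vy}\ge0$ whenever $\pair{K'(\vf)}{\vy}=0$.
\end{lemma}

\begin{proof}
Write $k=k(c)$. For $\vw$ near $\vf$, inequality \eqref{sobolev} and Taylor's formula in the variable $K(\vw)$ give
\[
L_c(\vw)\ge\frac k2\left(\frac{K(\vw)}k\right)^{\frac2{p+1}}-\frac{K(\vw)}{p+1}\ge d(c)-C\,(K(\vw)-k)^2.
\]
Take $\vw=\vf+\sigma\vy$. The right side is $d(c)-O(\sigma^2)$ for every $\vy$, which proves the first claim. It is $d(c)-O(\sigma^4)$ when $\pair{K'(\vf)}{\vy}=0$, which proves the second.
\end{proof}

\section{Stability}\label{S:stability}

For completeness we begin with the standard local theory.

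\begin{theorem}[Local Existence]\label{T:local}
For each $\vw_0\in\X$, system \eqref{system} has a unique maximal solution $\vw\in C([0,T_*);\X)$ with $\vw(0)=\vw_0$. It conserves $E$ and $Q$, and it is unbounded in $\X$ if $T_*<\infty$.
\end{theorem}

\begin{proof}
Let $\vartheta=(1-\beta\xi^2+\xi^4)^{1/2}$. The linear flow $S(t)$ multiplies $\vartheta\hat u\pm\hat v$ by $e^{\pm it\xi\vartheta}$, so it is a strongly continuous group preserving every norm $\|\cdot\|_s$. The nonlinearity $N(\vw)=(0,-f(u)_x)$ is Lipschitz on bounded subsets of $\X$. The contraction principle, applied to Duhamel's formula, gives existence, uniqueness and the last assertion. The curve $S(-t)\vw(t)$ is $C^1$ in $\X$ with derivative $S(-t)N(\vw(t))$, so
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\|\vw\|_s^2=-\int_\R(v+su)f(u)_x\dd x=\pair{u_t}{f(u)}=\frac{\mathrm d}{\mathrm dt}\int_\R F(u)\dd x.
\]
The last step is valid because $u_t=v_x$ is continuous in $H^{-1}$ and $u\mapsto f(u)$ is continuous on $H^1$. Thus every $L_s$ is conserved, and so are $E$ and $Q$.
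\end{proof}

\begin{definition}
A set $S\subset\X$ is $\X$-stable if for each $\epsilon>0$ there is $\delta>0$ such that every solution starting within distance $\delta$ of $S$ is global and remains within distance $\epsilon$ of $S$. A set that fails this condition is $\X$-unstable.
\end{definition}

\begin{theorem}\label{T:stability}
If $d''(c)>0$, then $\G$ is $\X$-stable. More generally, $\G$ is $\X$-stable if $d'(c)$ exists and
\begin{equation}\label{convex}
d(c\pm h)>d(c)\pm hd'(c)\qquad\text{for both signs and all small }h>0.
\end{equation}
\end{theorem}

The first assertion is \cite[Theorem 3.2]{EL}, and it follows from the second by Taylor's formula. The idea is that a solution determines a fixed line $s\mapsto E+sQ$. For data near $\G$ this line is close to the tangent of $d$ at $c$, so it passes below the graph of $d$ at $c-h$ and at $c+h$. By \eqref{barrier}, each of these two speeds forbids one value of $K$.

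\begin{lemma}\label{L:tangent}
Under \eqref{convex}, $Q(\vf)=d'(c)\ne0$ for every $\vf\in\G$.
\end{lemma}

\begin{proof}
Insert $\vw=\vf$ in \eqref{sobolev}. By \eqref{action}, the result is
\[
d(s)\le d(c)\left(1+\frac{2(s-c)Q(\vf)}{k(c)}\right)^{\frac{p+1}{p-1}},
\]
with equality at $s=c$. The two sides therefore have the same derivative at $c$, that is, $d'(c)=Q(\vf)$. If this number were zero, we would have $d(s)\le d(c)$, contrary to \eqref{convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stability}]
Let $U_\epsilon$ be the open $\epsilon$-neighborhood of $\G$. For small $h>0$, let $V_h$ be the set of all $\vw\in\X$ such that
\[
L_{c-h}(\vw)<d(c-h),\qquad L_{c+h}(\vw)<d(c+h),\qquad K(\vw)\text{ lies strictly between }k(c-h)\text{ and }k(c+h).
\]

(i) \emph{$V_h$ is invariant under the flow.} The first two conditions are conserved. By \eqref{barrier}, they prevent the continuous function $K(\vw(t))$ from taking either of the values $k(c\pm h)$.

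(ii) \emph{$V_h$ contains some $U_\delta$.} By Lemma \ref{L:tangent} and \eqref{convex}, on $\G$ we have $L_{c\pm h}=d(c)\pm hd'(c)<d(c\pm h)$. Also $K=k(c)$ on $\G$, and this value lies strictly between $k(c-h)$ and $k(c+h)$ because $k'(c)\ne0$. The three functionals are constant on the bounded set $\G$ and Lipschitz on bounded sets, so the strict inequalities persist on some $U_\delta$.

(iii) \emph{Given $\epsilon>0$, we have $V_h\subset U_\epsilon$ for small $h$.} Averaging the first two conditions gives $L_c<\frac12(d(c-h)+d(c+h))$ on $V_h$. Since $d$ is continuous at $c$, any sequence $\vw_n\in V_{h_n}$ with $h_n\to0$ satisfies the hypotheses of Theorem \ref{T:compact}. It therefore cannot stay outside $U_\epsilon$.

Given $\epsilon$, choose $h$ by (iii) and then $\delta$ by (ii). By (i), a solution starting in $U_\delta$ remains in $U_\epsilon$. It is then bounded, hence global.
\end{proof}

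\section{Instability}\label{S:instability}

Fix $\vf\in\G$ and write $L=L_c$, $k=k(c)$ and $H=L''(\vf)$. Let $\Omega_\epsilon$ be the open $\epsilon$-neighborhood of $\mathcal O_{\vf}$.

\begin{theorem}\label{T:instability}
Suppose that some $\vy\in\X$ satisfies
\[
\pair{Q'(\vf)}{\vy}=0,\qquad\pair{H\vy}{\vy}<0.
\]
Then $\mathcal O_{\vf}$ is $\X$-unstable. More precisely, there are $\epsilon,C>0$ such that every solution with $L(\vw_0)<d(c)$ leaves $\Omega_\epsilon$ by time $C/(d(c)-L(\vw_0))$.
\end{theorem}

This contains \cite[Theorem 4.2]{EL}, where $\vy$ is also required to be integrable and to have a primitive in $H^2\times H^2$. We need two lemmas. The first is a straight-line version of the inequality that underlies \cite{GSS,GR,Oh}.

\begin{lemma}\label{L:slope}
If $\pair{H\vy}{\vy}<0$, then there is $\rho>0$ such that
\[
d(c)-L(\vw)\le|\pair{L'(\vw)}{\vy}|\qquad\text{whenever }\|\vw-\vf\|\le\rho.
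\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:critical}, $\pair{K'(\vf)}{\vy}\ne0$. Hence there is $\sigma_0\in(0,1]$ such that, for $\vw=\vf$, the numbers $K(\vw\pm\sigma_0\vy)-k$ have opposite signs and $\sigma\mapsto L(\vw+\sigma\vy)$ has negative second derivative on $[-\sigma_0,\sigma_0]$. Both properties persist for $\vw$ near $\vf$. For such $\vw$, choose $|\sigma|\le\sigma_0$ with $K(\vw+\sigma\vy)=k$. By \eqref{barrier} and concavity,
\[
d(c)\le L(\vw+\sigma\vy)\le L(\vw)+\sigma\pair{L'(\vw)}{\vy}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:test}
In Theorem \ref{T:instability} we may assume that $\vy=J\vp_x$, where $\vp\in C_c^\infty(\R;\R^2)$ and the function $g(r)=\pair{\tau_r\vf}{\vp}$ has a strict local maximum at $r=0$.
\end{lemma}

\begin{proof}
Let $Z=\{\vy\in\X:\pair{J\vf}{\vy}=0\}$. The functional $\pair{J\vf_x}{\cdot}$ is not identically zero on $Z$, since $\vf_x$ is not a multiple of $\vf$. The set $\{\vy\in Z:\pair{H\vy}{\vy}<0\}$ is nonempty, open in $Z$ and symmetric under $\vy\mapsto-\vy$. Therefore
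\[
W=\{\vy\in Z:\pair{H\vy}{\vy}<0,\ \pair{J\vf_x}{\vy}>0\}
\]
is nonempty and open in $Z$.

The space $Y=\{J\vp_x:\vp\in C_c^\infty(\R;\R^2)\}$ is dense in $\X$, because an element of $H^{-2}\times L^2$ annihilating it is constant, hence zero. A dense subspace meets a closed hyperplane in a dense subset of that hyperplane, so there is $\vy=J\vp_x\in Y\cap W$. For this choice, $g'(0)=-\pair{J\vf}{\vy}=0$ and $g''(0)=-\pair{J\vf_x}{\vy}<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:instability}]
Take $\vy$, $\vp$ and $g$ from Lemma \ref{L:test}, and $\rho$ from Lemma \ref{L:slope}. For a solution $\vw$, consider the $C^1$ function
\[
\Phi(t,r)=\pair{\tau_r\vw(t)}{\vp}=\int_\R\vw(x,t)\cdot\vp(x-r)\dd x.
\]
System \eqref{system} reads $\vw_t=\partial_xJE'(\vw)$. Hence $\Phi_t=-\pair{E'(\tau_r\vw)}{\vy}$ and $\Phi_r=-\pair{Q'(\tau_r\vw)}{\vy}$. Lemma \ref{L:slope} and the conservation of $L$ give
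\begin{equation}\label{gradient}
d(c)-L(\vw_0)\le|\Phi_t+c\,\Phi_r|\qquad\text{wherever }\|\tau_r\vw(t)-\vf\|\le\rho.
\end{equation}
We show that if $\vw$ stays near the orbit for a long time, then $\Phi$ has an almost critical point in this region.

The continuous function $\omega(r)=\|\tau_r\vf-\vf\|$ vanishes only at $r=0$ and tends to $\sqrt2\,\|\vf\|$ as $|r|\to\infty$. After decreasing $\rho$, we may assume that $\rho<\|\vf\|$, that the set $\{\omega\le2\rho\}$ is compact, and that $g(r)<g(0)$ at its nonzero points. So there is $\gamma>0$ with
\[
g(r)\le g(0)-4\gamma\qquad\text{whenever }\rho/2\le\omega(r)\le2\rho.
\]
Choose $\epsilon\in(0,\rho/2]$ such that $|\pair{\vz}{\vp}|\le\gamma$ for $\|\vz\|\le\epsilon$.

Suppose $\vw(t)\in\Omega_\epsilon$ for $0\le t\le2T$. For each such $t$, pick $a(t)$ with $\|\tau_{a(t)}\vw(t)-\vf\|<\epsilon$. Then for every $r$,
\begin{equation}\label{compare}
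|\Phi(t,r)-g(r-a(t))|\le\gamma,\qquad\big|\,\|\tau_r\vw(t)-\vf\|-\omega(r-a(t))\big|<\rho/2.
\end{equation}
The set
\[
\Sigma=\{(t,r)\in[0,2T]\times\R:\|\tau_r\vw(t)-\vf\|\le\rho\}
\]
is closed. It is also bounded: if $t_n\to t$ and $|r_n|\to\infty$, then $\tau_{r_n}\vw(t_n)\rightharpoonup0$, whereas $\rho<\|\vf\|$. Hence the function
\[
\Psi(t,r)=\Phi(t,r)-g(0)-3\gamma\,(t/T-1)^2
\]
attains its maximum on $\Sigma$. By \eqref{compare},
\begin{enumerate}[(i)]
\item $\Psi\ge-\gamma$ at the point $(T,a(T))\in\Sigma$;
\item $\Psi\le-3\gamma$ where $\|\tau_r\vw(t)-\vf\|=\rho$;
\item $\Psi\le-2\gamma$ at the points of $\Sigma$ with $t=0$ or $t=2T$.
\end{enumerate}
The maximum is therefore attained at an interior point. There $\Phi_r=0$ and $|\Phi_t|\le6\gamma/T$, so \eqref{gradient} yields
\[
d(c)-L(\vw_0)\le6\gamma/T.
\]
A solution cannot cease to exist while it stays in the bounded set $\Omega_\epsilon$. The bound on the exit time thus holds with any $C>12\gamma$.

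Finally, $L(\lambda\vf)=k\big(\frac{\lambda^2}2-\frac{\lambda^{p+1}}{p+1}\big)<d(c)$ for $0<\lambda\ne1$. The data $\lambda\vf$ tend to $\vf$ as $\lambda\to1$, and the corresponding solutions all leave $\Omega_\epsilon$.
\end{proof}

We close with the complement to Theorem \ref{T:stability}. The choice of direction is the one in \cite[Theorem 4.3]{EL}, and its primitive no longer has to be examined.

\begin{corollary}
Suppose $\vf=\vf_c$ lies on a $C^1$ curve $s\mapsto\vf_s\in\X$, where $\vf_s$ is a ground state of speed $s$. If $d''(c)<0$, then $\mathcal O_{\vf}$ is $\X$-unstable.
\end{corollary}

\begin{proof}
Let $\vz=\partial_s\vf_s|_{s=c}$. Differentiating $L_s'(\vf_s)=0$ and $d(s)=L_s(\vf_s)$ gives
\[
H\vz=-Q'(\vf),\qquad d'(s)=Q(\vf_s),\qquad d''(c)=\pair{Q'(\vf)}{\vz}.
\]
By homogeneity, $\pair{Q'(\vf)}{\vf}=2d'(c)$ and $\pair{H\vf}{\vf}=(1-p)k$. So $\vy=\vf-\frac{2d'(c)}{d''(c)}\vz$ satisfies
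\[
\pair{Q'(\vf)}{\vy}=0,\qquad\pair{H\vy}{\vy}=(1-p)k+\frac{4d'(c)^2}{d''(c)}<0,
\]
and Theorem \ref{T:instability} applies.
\end{proof}

\end{document}
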